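\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\slot}{\,\cdot\,}
\newcommand{\DO}{\mathrm{DO}}
\newcommand{\PsiDO}{\Psi\mathrm{DO}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
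\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\OP}{OP}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Twisted pseudodifferential calculi without diagonalizability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 58J42; Secondary: 46L87, 47A60}
\keywords{Twisted spectral triple; regularity; abstract pseudodifferential calculus; complex powers}

\begin{abstract}
Matassa and Yuncken built a pseudodifferential calculus from a twisted algebra of abstract differential operators whose twisting is diagonalizable with positive spectrum. We remove diagonalizability. For an arbitrary twisting, a compatible calculus exists exactly when a Lipschitz condition holds. This condition is automatic if the resolvent of the twisting grows polynomially along finitely many specified rays, and for spectral triples no faster rate of growth suffices. For positive twistings, possibly with continuous spectrum, we obtain complete asymptotic expansions, together with a converse. The results apply to the conformal and transverse spectral triples of Connes and Moscovici.
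\end{abstract}

\maketitle

\section{Introduction}

The local index formula of Connes and Moscovici \cite{CM95} rests on an abstract pseudodifferential calculus, which a spectral triple $(\sA,H,D)$ possesses when it is regular. Regularity is a condition on commutators with $|D|$, an operator that is seldom known explicitly. Higson \cite{Hig} and Uuye \cite{Uuy} showed that it can be read off from commutators with $D^2$, organized into an algebra of abstract differential operators.

In type III geometry and for quantum groups, commutators have to be replaced by twisted commutators
\[
 [x,a]_\theta:=xa-\theta(a)x .
\]

\begin{definition}[Connes--Moscovici \cite{CM08}]
A \emph{twisted spectral triple} $(\sA,H,D)$ is given by a unital $*$-algebra $\sA$ of bounded operators on $H$, an algebra automorphism $\theta$ of $\sA$, and a self-adjoint operator $D$ with compact resolvent, such that every $[D,a]_\theta$ is bounded. It is \emph{Lipschitz regular} if every $[|D|,a]_\theta$ is bounded as well.
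\end{definition}

Matassa and Yuncken \cite{MY} carried Higson's approach over to this setting; see also \cite[\S4.2]{Yun}. For a Laplace operator $\Delta$ of order $r$, they defined twisted algebras of differential operators ($\DO$s), of pseudodifferential operators ($\PsiDO$s), and of pseudodifferential operators of order at most zero ($\PsiDO_0$s). Their main theorem \cite[Theorem 4.3]{MY} passes from $\PsiDO$s to $\PsiDO_0$s, and from these to $\DO$s. It returns from $\DO$s to $\PsiDO$s, which is the direction needed in applications, provided the twisting has positive spectrum and the differential operators are the algebraic direct sum of its eigenspaces. As they point out, this excludes the conformal perturbations of \cite{CM08}.

It is natural to ask whether positive spectrum alone is enough. We show that it is if the resolvent of the twisting obeys a polynomial bound, and that without such a bound it is not.

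\subsection{Summary of results}

The main result is Theorem \ref{thm:main}. Its first part makes no assumption on the twisting: a compatible algebra of $\PsiDO$s exists if and only if there is a compatible algebra of $\DO$s and the operators $[\Delta^{1/r},a]_\theta$ are bounded. This part is soft. The second part derives the boundedness from a polynomial estimate for the resolvent of $\theta$. The estimate is needed only on $\sA$, and only along the $r-1$ rays through the nontrivial $r$th roots of unity. For spectral triples, treated in Section \ref{sec:regular}, this leaves just the negative real axis.

Section \ref{sec:calculus} constructs the calculus itself. We expand $\Delta^zX$ with explicit differential coefficients, which reduce to those of \cite{MY} in the diagonalizable case. There is a converse when algebraic and analytic orders agree (Theorem \ref{thm:converse}). For Fr\'echet spaces of differential operators, positivity of $\theta^r$ is equivalent to the existence of an expansion with subexponential coefficients. In countable dimension, an expansion exists if and only if $\theta$ is locally finite.

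Section \ref{sec:examples} treats the two motivating examples of \cite{CM08}, and then proves sharpness. For any superpolynomial rate, we construct a twisted spectral triple which is not regular, although it has an algebra of $\DO$s and its twisting has positive spectrum, with resolvent growing at most at that rate on the negative axis. Section \ref{sec:zeta} deals with the residue trace.

Several of our tools are classical. Expanding the operator of conjugation by $\Delta$ goes back to \cite[Appendix B]{CM95}, and conjugation by $|D|$ is used as a twisting in \cite{MY,GMR}. We also use Balakrishnan's formula for fractional powers \cite{Bal}, the resolvent formula for analytic generators of Cior\u{a}nescu and Zsid\'o \cite{CZ}, and the idea of Rosenblum's theorem on the Sylvester equation \cite{Ros}. For general expansions in the case where ordinary commutators with $\Delta$ lower the order, see \cite{HMN}.

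\section{Sobolev theory}

\subsection{Operators of finite analytic order}

Fix an integer $r\ge2$ and a self-adjoint operator $\Delta$ on $H$ which is bounded below by a positive constant. Put $L=\Delta^{1/r}$ and $H^\infty=\bigcap_n\dom\Delta^n$. Let $\Op^t$ be the Fr\'echet space of operators $T$ on $H^\infty$ for which
\[
 \|T\|_{s,t}:=\|L^sTL^{-s-t}\|<\infty\qquad\text{for all }s\in\RR .
\]
By interpolation it suffices to take $s\in r\ZZ$. The union $\Op$ of these spaces is a filtered algebra. Throughout the paper,
\[
 \Theta^z(T):=L^zTL^{-z},\qquad \Theta:=\Theta^1 .
\]
We have $\|\Theta^zT\|_{s,t}=\|T\|_{s+\Re z,t}$. The function $z\mapsto\Theta^zT\in\Op^t$ is entire, since it is locally bounded and has entire matrix coefficients.

\subsection{Functions of $\Theta$}

Write $\RR_+=(0,\infty)$ and $\ip{x}=|x|+|x|^{-1}$. Let $\sO$ be the algebra of functions $f$ on $\RR_+$ which extend holomorphically to some sector $|\arg x|<\varepsilon$, with $\varepsilon<\pi/2$, and satisfy a bound $|f(x)|\le C\ip{x}^N$ there. For a Schwartz function $G:\RR\to\Op^t$, put
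\[
 \widehat G(\tau)=\frac1{2\pi}\int_\RR e^{-i\tau s}G(s)\,ds,\qquad
 I(G)=\int_\RR\Theta^{i\tau}\big(\widehat G(\tau)\big)\,d\tau\ \in\Op^t .
\]
One may think of $I(G)$ as the value of $G$ at $s=\log\Theta$.

\begin{lemma}\label{lem:fc}
\leavevmode
\begin{enumerate}
\item If $G$ and $e^sG$ are Schwartz, then $I(e^sG)=\Theta I(G)=I(\Theta G)$.
\item There is a homomorphism $f\mapsto f(\Theta)$ from $\sO$ to the linear maps of $\Op$ which preserve every $\Op^t$ and commute with right multiplication by powers of $L$. It sends $x^z$ to $\Theta^z$. Functions with common constants $\varepsilon,C,N$ give an equicontinuous family on $\Op^t$. If $f=O(\ip{x}^{-a})$ on a sector, with $a>0$, then $f(\Theta)T=I(f(e^s)T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $\widehat G$ extends to the strip $0\le\Im\tau\le1$. It is continuous and rapidly decreasing there, and holomorphic inside. The transform of $e^sG$ is $\widehat G(\tau+i)$, so the claim follows by shifting the contour.

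(2) Let $P$ be the spectral projection of $L$ for a bounded interval. On the bounded operators on $PH$, the map $\Theta$ is bounded with spectrum in $\RR_+$, so it has a holomorphic functional calculus.

If $f=O(\ip{x}^{-a})$, then $f(e^s)$ is Schwartz and its Fourier transform decays exponentially. The inversion formula therefore converges locally uniformly in a complex neighbourhood of the real axis, which gives $PI(f(e^s)T)P=f(\Theta)(PTP)$. For such $f$ we define $f(\Theta)T=I(f(e^s)T)$.

In general, take $N\in\NN$ and write $f=(x+x^{-1})^{N+1}f_0$, where $f_0=O(\ip{x}^{-1})$. Define $f(\Theta)=(\Theta+\Theta^{-1})^{N+1}f_0(\Theta)$. Since the compressions $PTP$ determine $T$, this is independent of $N$, is multiplicative, and sends $x^z$ to $\Theta^z$. Finally, the $L^1$-norm of the Fourier transform of $f_0(e^s)$ is bounded in terms of $\varepsilon,C,N$, which gives equicontinuity.
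\end{proof}

In particular, $\lambda-\Theta$ and $\lambda-\Theta^r$ are invertible on $\Op$, and on every $\Op^t$, for all $\lambda\notin\RR_+$.

\section{Generalized differential and pseudodifferential operators}

\subsection{Three kinds of algebras}

We write
\[
 \nabla=[\Delta,\slot]_{\theta^r},\qquad \delta_\theta=[L,\slot]_\theta,
\]
so that
\begin{equation}\label{eq:basic}
 \Theta^r(X)-\theta^r(X)=\nabla(X)\Delta^{-1},\qquad
 \Theta(X)-\theta(X)=\delta_\theta(X)L^{-1}.
\end{equation}

\begin{definition}[{\cite[\S\S3--4]{MY}}]
Let $\sA$ be an algebra of operators on $H^\infty$ with an automorphism $\theta$.
\begin{enumerate}
\item A \emph{twisted algebra of $\DO$s} is an $\NN$-filtered algebra $\sD$ with $\sD^m\subseteq\Op^m$, together with a linear map $\theta$ which is bijective on each $\sD^m$, such that $\nabla(\sD^m)\subseteq\sD^{m+r-1}$. It is \emph{compatible} with $\sA$ if $\sA\subseteq\sD^0$ and the twistings agree on $\sA$.
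\item A \emph{twisted algebra of $\PsiDO_0$s} is an algebra $\sB\subseteq\Op^0$ with a linear automorphism $\theta$ such that $\delta_\theta(\sB)\subseteq\sB$. It is \emph{compatible} with $\sA$ if $\sA\subseteq\sB$ and the twistings agree on $\sA$.
\item A \emph{twisted algebra of $\PsiDO$s} is an $\RR$-filtered algebra $\Psi$ with $\Psi^t\subseteq\Op^t$, stable under multiplication by all $\Delta^z$ on either side, together with a group $(\alpha^z)_{z\in\CC}$ of filtered automorphisms such that $[L^z,\Psi^t]_{\alpha^z}\subseteq\Psi^{t+\Re z-1}$. It is \emph{compatible} with $\sA$ if $\sA\subseteq\Psi^0$ and $\alpha^1(a)-\theta(a)\in\Psi^{-1}$ for all $a\in\sA$.
\end{enumerate}
\end{definition}

In \cite{MY}, the inclusions in (1) and (2) are replaced by elliptic estimates and by boundedness, respectively. Lemmas 3.3 and 3.9 of that paper show that the definitions are equivalent.

\begin{definition}
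A twisted algebra of $\DO$s is \emph{topological} if each $\sD^m$ carries a sequentially complete locally convex topology for which
\[
 \theta^{\pm1}:\sD^m\to\sD^m,\qquad \nabla:\sD^m\to\sD^{m+r-1},\qquad \sD^m\hookrightarrow\Op^m
\]
are continuous. A locally convex topology on $\sA$ is \emph{admissible} if $\theta^{\pm1}:\sA\to\sA$, $\nabla:\sA\to\Op^{r-1}$ and $\sA\hookrightarrow\Op^0$ are continuous.
\end{definition}

This costs no generality, because one can always use the finest locally convex topologies.

\subsection{Positive twistings}

\begin{definition}
Let $T$ be a linear homeomorphism of a locally convex space $E$, and let $\Gamma\subseteq\CC\setminus\{0\}$ be a union of rays. We call $T$ \emph{tempered on $\Gamma$} if $\lambda-T$ is bijective for all $\lambda\in\Gamma$, and for each continuous seminorm $p$ there are a continuous seminorm $q$ and an $N\in\NN$ with
\[
 p\big((\lambda-T)^{-1}x\big)\le\ip{\lambda}^Nq(x)\qquad(\lambda\in\Gamma,\ x\in E).
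\]
We call $T$ \emph{positive} if it is tempered on $\{\varepsilon\le|\arg\lambda|\le\pi\}$ for every $\varepsilon>0$. For the twisting of $\sD$, these terms refer to each $\sD^m$ separately.
\end{definition}

Factorizing $\lambda-T^r$ shows that $T^r$ is positive whenever $T$ is. By Lemma \ref{lem:fc}, $\Theta$ is positive on every $\Op^t$.

Polynomial bounds improve themselves. The resolvent $R(\lambda)=(\lambda-T)^{-1}$ satisfies
\begin{equation}\label{eq:taylor}
\begin{aligned}
 R(\lambda)&=\sum_{j=0}^{n-1}\lambda^{-j-1}T^j+\lambda^{-n}R(\lambda)T^n\\
 &=-\sum_{j=0}^{n-1}\lambda^jT^{-j-1}+\lambda^nR(\lambda)T^{-n}.
\end{aligned}
\end{equation}
Taking $n=N+1$, we see that if $T$ is tempered on $\Gamma$ then
\begin{equation}\label{eq:minimal}
 \{(1+|\lambda|)R(\lambda):\lambda\in\Gamma\}\quad\text{is equicontinuous.}
\end{equation}
The resolvent identity then shows that $R(\lambda)x$ is smooth along rays and holomorphic in the interior of $\Gamma$, with $R'=-R^2$.

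We call $T$ \emph{locally finite} if each vector lies in a finite-dimensional invariant subspace. We call an entire function \emph{subexponential} if it is $O(e^{\varepsilon|\Im z|})$ on every vertical strip, for every $\varepsilon>0$.

\begin{lemma}\label{lem:positive}
The map $T$ is positive in each of the following cases.
\begin{enumerate}
\item $T$ is locally finite with positive eigenvalues, and $E$ has the finest locally convex topology.
\item $E$ is a Fr\'echet space, and $T=T^1$ for a group $(T^z)_{z\in\CC}$ of continuous operators whose orbits are entire and subexponential.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), $q(x)=\sup_{|\arg\lambda|\ge\varepsilon}p(R(\lambda)x)$ is a finite seminorm, and all seminorms are continuous.

For (2), let $x(z)$ be any subexponential entire function with $Tx(z)=x(z+1)$. For $|\arg\lambda|\le\pi-\varepsilon$, put
\begin{equation}\label{eq:cosh}
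 y(\lambda)=\int_\RR\frac{\lambda^{-\frac12-i\tau}\,x(-\frac12+i\tau)}{2\cosh\pi\tau}\,d\tau=O(|\lambda|^{-1/2}).
\end{equation}
The residue theorem for $\pi\lambda^{-z}x(z)/\sin\pi z$ on the strip $|\Re z|\le\frac12$ gives $(\lambda+T)y(\lambda)=x(0)$. With $x(z)=T^zx$, we obtain a right inverse of $\lambda+T$ which commutes with $T$, and hence an inverse. The open mapping and Banach--Steinhaus theorems give the required estimate.
\end{proof}

By (1), the twistings allowed in \cite[Theorem 4.3(3)]{MY} are positive in our sense.

\section{Equivalence of definitions}

\begin{theorem}\label{thm:main}
Let $\sA$ be an algebra of operators on $H^\infty$ with an automorphism $\theta$.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $\sA$ admits a compatible twisted algebra of $\PsiDO$s;
\item $\sA$ admits a compatible twisted algebra of $\PsiDO_0$s;
\item $\sA$ admits a compatible twisted algebra of $\DO$s, and $\delta_\theta(a)$ is bounded on $H$ for every $a\in\sA$.
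\end{enumerate}
\item Suppose $\sA$ admits a compatible twisted algebra of $\DO$s. Then the conditions in \textup{(1)} hold if, for some admissible topology on $\sA$, the map $\theta|_\sA$ is tempered on the rays $\omega\RR_+$ with $\omega^r=1$, $\omega\ne1$.
\item Let $\sD$ be a compatible topological twisted algebra of $\DO$s with positive twisting. Then the space $\Psi(\sD)$ of Definition \ref{def:Psi} is a compatible twisted algebra of $\PsiDO$s, and the expansion \eqref{eq:expansion} holds.
\item Part \textup{(2)} becomes false if any one point of those rays is allowed in the spectrum of $\theta$. For $r=2$, it also becomes false if polynomial growth is replaced by any superpolynomial rate.
\end{enumerate}
\end{theorem}

We prove (1) and (2) here. Part (3) is proved in Section \ref{sec:calculus}, and part (4) in Section \ref{sec:sharp}.

\subsection{Extending the twisting}

As in \cite[\S4]{MY}, we use the freedom to extend $\theta$ linearly. The choices below ensure that the extension is bijective.

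\begin{lemma}\label{lem:extend}
Let $\sA\subseteq\Op^0$ be an algebra with a linear automorphism $\theta$.
\begin{enumerate}
\item If $\nabla(\sA)\subseteq\Op^{r-1}$, then $\sA$ admits a compatible twisted algebra of $\DO$s. It can be chosen so that, for $\lambda\notin\RR_+$, the map $\lambda-\theta$ is bijective on every $\sD^m$ whenever it is bijective on $\sA$.
\item If $\delta_\theta(\sA)\subseteq\Op^0$, then $\nabla(\sA)\subseteq\Op^{r-1}$, and some extension of $\theta$ makes $\Op^0$ a compatible twisted algebra of $\PsiDO_0$s.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\sD^0=\sA$, and $\sD^m=\Op^m$ for $m\ge1$. Extend $\theta$ by the identity on a linear complement of $\sA$ in $\Op^0$, and by $\Theta$ on a complement of $\Op^{m-1}$ in $\Op^m$ for each $m\ge1$. Then $\theta$ and $\Theta$ induce the same map on each of these quotients $\Op^m/\Op^{m-1}$. The condition on $\nabla$ follows from \eqref{eq:basic}. The bijectivity statements, including the case $\lambda=0$, follow by induction on $m$ from the invertibility of $\lambda-\Theta$.

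(2) The first claim follows from $\nabla(a)=\sum_{j=0}^{r-1}L^{r-1-j}\delta_\theta(\theta^ja)L^j$.

Since $\theta\equiv\Theta$ modulo $\Op^{-1}$ on $\sA$, the map $\theta$ restricts to a bijection of $\sA\cap\Op^{-1}$. Extend it by the identity on a complement of this space in $\Op^{-1}$, and then by $\Theta$ on a complement of $\sA+\Op^{-1}$ in $\Op^0$. The extension is bijective on $\Op^{-1}$ and induces $\Theta$ on $\Op^0/\Op^{-1}$. So it is bijective, and $\delta_\theta(\Op^0)\subseteq\Op^0$ by \eqref{eq:basic}.
\end{proof}

\subsection{The Lipschitz condition}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We show that each condition is equivalent to
\begin{equation}\label{eq:criterion}
 \sA\subseteq\Op^0\quad\text{and}\quad\delta_\theta(\sA)\subseteq\Op^0 .
\end{equation}
If \eqref{eq:criterion} holds, then (a) holds with $\Psi=\Op$ and $\alpha^z=\Theta^z$, while (b) and (c) follow from Lemma \ref{lem:extend}. Clearly (b) implies \eqref{eq:criterion}. So does (a), because $\delta_\theta(a)=[L,a]_{\alpha^1}+(\alpha^1(a)-\theta(a))L$.

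Assume (c). On $\sA$ we have
\[
 \Theta^r(\Theta-\theta)-(\Theta-\theta)\theta^r=\Theta(\Theta^r-\theta^r)-(\Theta^r-\theta^r)\theta ,
\]
and the right side takes values in $\Op^{-1}$. Hence $\Theta^r\delta_\theta(a)-\delta_\theta(\theta^ra)\in\Op^0$. Induction in both directions gives
\[
 \Theta^{rn}\delta_\theta(a)-\delta_\theta(\theta^{rn}a)\in\Op^0\qquad(n\in\ZZ).
\]
Thus every $\Theta^{rn}\delta_\theta(a)$ is bounded, which means that $\delta_\theta(a)\in\Op^0$.
\end{proof}

\subsection{From the resolvent to the Lipschitz condition}

The differential operators tell us that $\theta^r\equiv\Theta^r$ modulo $\Op^{-1}$, and we must deduce that $\theta\equiv\Theta$. We split each element according to the possible roots, and show that the unwanted components have order $-1$.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
For $\omega^r=1$, define a continuous map $\pi_\omega:\sA\to\Op^0$ by
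\[
 \pi_\omega=\frac1r\sum_{j=0}^{r-1}\omega^{-j}\Theta^{-j}\theta^j .
\]
Then $\sum_\omega\pi_\omega(a)=a$ and $\sum_\omega\omega\,\Theta\pi_\omega(a)=\theta(a)$, so
\[
 \Theta(a)-\theta(a)=\sum_{\omega\ne1}(1-\omega)\,\Theta\pi_\omega(a).
\]
By \eqref{eq:basic} and \eqref{eq:criterion}, it suffices to prove that $\pi_\omega(a)\in\Op^{-1}$ for $\omega\ne1$.

Put $T=\omega^{-1}\theta$, which is tempered on $\RR_+$. Telescoping gives the Sylvester equation
\[
 \Theta\pi_\omega-\pi_\omega T=V,\qquad\text{where } V=\tfrac1r\,\Theta^{1-r}(\Theta^r-\theta^r).
\]
By \eqref{eq:basic}, $V$ is continuous from $\sA$ to $\Op^{-1}$. Let $b(s)=(e^s-T)^{-1}a$ for $s\in\RR$. By \eqref{eq:minimal} and $R'=-R^2$, this function and all its derivatives are $O((1+e^s)^{-1})$ in $\sA$. Applying the Sylvester equation to $b(s)$ gives
\begin{equation}\label{eq:sylvester}
 \pi_\omega(a)=(e^s-\Theta)\,\pi_\omega b(s)+Vb(s).
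\end{equation}

Let $f(x)=x^{1/2}/(1+x)$ and $G(s)=f(e^s)\pi_\omega b(s)$. Both $G$ and $e^sG$ are Schwartz with values in $\Op^0$, and $f(e^s)Vb(s)$ is Schwartz with values in $\Op^{-1}$. Multiply \eqref{eq:sylvester} by $f(e^s)$ and apply $I$. The first term on the right contributes zero by Lemma \ref{lem:fc}(1), so
\[
 f(\Theta)\pi_\omega(a)=I\big(f(e^s)Vb(s)\big)\in\Op^{-1}.
\]
Since $1/f\in\sO$, we conclude that $\pi_\omega(a)\in\Op^{-1}$.
\end{proof}

\section{From differential operators to pseudodifferential operators}
\label{sec:calculus}

In this section $\sD$ is a topological twisted algebra of $\DO$s.

\begin{definition}\label{def:Psi}
An operator $P$ is \emph{basic of order at most $t$} if, for every $l\in\RR$, there are $m\in\NN$, $z\in\CC$ with $\Re z\le t$, and finitely many $X_j\in\sD^{m+jr}$ such that
\[
 P-\sum_{j\ge0}X_j\Delta^{\frac{z-m}r-j}\in\Op^l .
\]
The finite sums of such operators form $\Psi^t(\sD)$, and $\Psi(\sD)=\bigcup_t\Psi^t(\sD)$.
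\end{definition}

When $\Delta\in\sD^r$, the sum can be collected into one term, and this is \cite[Definition 5.1]{MY}.

\subsection{Resolvent identities}

The argument of \cite{MY} moves the resolvent of $\Delta$ past one eigenvector of $\theta$ at a time. We expand the resolvent of $\Theta^r$ instead, which requires no eigenvectors.

Suppose that $\theta^r$ is tempered on $-\RR_+$, and write $R(\lambda)=(\lambda-\theta^r)^{-1}$. For $X\in\sD$, Equation \eqref{eq:basic} gives
\[
 (\lambda-\Theta^r)R(\lambda)X=X-\big(\nabla R(\lambda)X\big)\Delta^{-1}.
\]
Apply $(\lambda-\Theta^r)^{-1}$, which commutes with right multiplication by $\Delta^{-1}$, and iterate. The result is
\begin{equation}\label{eq:neumann}
\begin{split}
 (\lambda-\Theta^r)^{-1}X={}&\sum_{k=0}^n\big(R(\lambda)(\nabla R(\lambda))^kX\big)\Delta^{-k}\\
 &+(\lambda-\Theta^r)^{-1}\Big(\big((\nabla R(\lambda))^{n+1}X\big)\Delta^{-n-1}\Big).
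\end{split}
\end{equation}

To integrate this, let $E$ be a sequentially complete locally convex space. Call a continuous function $u:\RR_+\to E$ \emph{polyhomogeneous} if it has asymptotic expansions $\sum_{j\ge0}a_jt^j$ at $0$ and $\sum_{j\ge1}b_jt^{-j}$ at $\infty$. Continuous linear maps preserve this property. Moreover, if $T$ is tempered on $-\RR_+$ and $u$ is constant or polyhomogeneous, then $(-t-T)^{-1}u(t)$ is polyhomogeneous. Indeed, \eqref{eq:taylor} expands each term, and \eqref{eq:minimal} controls the remainders.

For polyhomogeneous $u$, define
\[
 \sM u(z)=\frac{\sin\pi z}{\pi}\int_0^\infty t^zu(t)\,dt\qquad(-1<\Re z<0).
\]
Subtracting finitely many terms of the expansions on $(0,1)$ and on $(1,\infty)$ continues the integral meromorphically, with at most simple poles at the integers. So $\sM u$ is entire. The same computation shows that $\sM u(0)=-b_1$, and that $\sM u(z)=O(e^{\pi|\Im z|})$ on vertical strips.

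\subsection{Commutators with complex powers of the Laplacian}

For $X\in\sD^m$ and $k\in\NN$, let $C_k(z)X\in\sD^{m+k(r-1)}$ be the entire function given for $-1<\Re z<0$ by
\begin{equation}\label{eq:Ck}
 C_k(z)X=\frac{\sin\pi z}{\pi}\int_0^\infty t^z\,R(-t)\big(\nabla R(-t)\big)^kX\,dt .
\end{equation}
The formula for $\sM u(0)$ gives $C_0(0)=\mathrm{id}$, and $C_k(0)=0$ for $k\ge1$.

\begin{proposition}\label{prop:expansion}
Suppose $\theta^r$ is tempered on $-\RR_+$. For $X\in\sD^m$, $n\in\NN$ and $z\in\CC$,
\begin{equation}\label{eq:expansion}
 \Delta^zX=\sum_{k=0}^n\big(C_k(z)X\big)\Delta^{z-k}+Q_n(z)\Delta^z,
\end{equation}
where $Q_n$ is entire with values in $\Op^{m-n-1}$. If $\theta^r$ is positive, the functions $C_k(z)X$ are subexponential. If $\theta$ is positive, then $C_0(-1/r)=\theta^{-1}$.
\end{proposition}

\begin{proof}
Put $\lambda=-t$ in \eqref{eq:neumann}. Every term is polyhomogeneous with values in $\Op^m$, and the last is polyhomogeneous with values in $\Op^{m-n-1}$. Apply $\sM$. For $x\notin(-\infty,0]$, the transform of $(-t-x)^{-1}$ is $x^z$. Compressing as in Lemma \ref{lem:fc}, we see that the left side becomes $\Theta^{rz}X$, first for $-1<\Re z<0$ and then for all $z$ by analytic continuation. Right multiplication by $\Delta^z$ gives \eqref{eq:expansion}.

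If $\theta^r$ is positive, we may rotate the contour in \eqref{eq:Ck} by any angle $|\varphi|<\pi$. Then $C_k(z)X=e^{i\varphi(z+1)}\sM u_\varphi(z)$ for a polyhomogeneous function $u_\varphi$. On vertical strips this is $O(e^{\pi|\Im z|-\varphi\Im z})$. Taking $\varphi$ near $\pm\pi$ proves the second claim.

Finally let $\theta$ be positive. The substitution $t=s^r$ and partial fractions give
\[
 C_0(-1/r)X=\frac{\sin(\pi/r)}\pi\int_0^\infty\sum_{\zeta^r=-1}\zeta\,(\zeta s-\theta)^{-1}X\,\frac{ds}s .
\]
The function $g(\lambda)=(\lambda-\theta)^{-1}X-(\lambda-1)^{-1}\theta^{-1}X$ is holomorphic off $[0,\infty)$. By \eqref{eq:taylor} it is $O(\ip{\lambda}^{-1})$ for $|\arg\lambda|\ge\varepsilon$. Hence $\int_0^\infty g(\zeta s)\,ds/s$ is independent of $\zeta$. As $\sum\zeta=0$, we may replace $(\zeta s-\theta)^{-1}$ by $(\zeta s-1)^{-1}\theta^{-1}$ above. The remaining scalar factor is $1^{-1/r}=1$.
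\end{proof}

\begin{remark}
The transform $\sM$ of $\prod_{i=0}^k(-t-\mu_i)^{-1}$ is the divided difference of $x^z$ at $\mu_0,\dots,\mu_k$. So for diagonalizable twistings, \eqref{eq:Ck} reproduces the generalized binomial coefficients in \cite[Proposition 5.6]{MY}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Write $\Psi=\Psi(\sD)$. Clearly $\Psi^t\subseteq\Op^t$ and $\sA\subseteq\Psi^0$. In a product of two basic operators, the terms involving a remainder can be given arbitrarily low order. The other terms have the form $X_j\Delta^{w-j}X'_{j'}\Delta^{w'-j'}$, with $w=(z-m)/r$ and $w'=(z'-m')/r$. By \eqref{eq:expansion}, such a term agrees, up to arbitrarily low order, with a finite sum
\[
 \sum_kX_j\big(C_k(w-j)X'_{j'}\big)\Delta^{w+w'-j-j'-k}.
\]
The $k$th coefficient lies in $\sD^{m+m'+(j+j'+k)r}$. Hence $\Psi^t\Psi^{t'}\subseteq\Psi^{t+t'}$.

In the same way, $L^z\Psi^t$ and $\Psi^tL^z$ lie in $\Psi^{t+\Re z}$. So $\alpha^z=\Theta^z$ is a group of filtered automorphisms of $\Psi$, and $[L^z,\slot]_{\alpha^z}=0$.

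For $b\in\sA$, Proposition \ref{prop:expansion} gives
\[
 \Theta^{-1}(b)-\theta^{-1}(b)-\sum_{k=1}^n\big(C_k(-1/r)b\big)\Delta^{-k}\in\Op^{-n-1}.
\]
Thus $\Theta^{-1}(b)-\theta^{-1}(b)$ is basic of order at most $-1$: take $z=-1$, $m=r-1$ and $j=k-1$. Putting $b=\theta(a)$ and applying $\Theta$ gives $\theta(a)-\Theta(a)\in\Psi^{-1}$.
\end{proof}

\subsection{A converse}

Call $\sD$ \emph{strict} if $\sD^m\cap\Op^{m-1}=\sD^{m-1}$ for all $m\in\NN$, where $\sD^{-1}=0$. By a \emph{leading coefficient} for $X\in\sD^m$ we mean a function $z\mapsto X(z)\in\sD^m$ such that
\[
 \Delta^zX-X(z)\Delta^z\in\Op^{m-1+r\Re z}\qquad(z\in\CC).
\]

\begin{theorem}\label{thm:converse}
Let $\sD$ be strict.
\begin{enumerate}
\item Suppose each $\sD^m$ is a Fr\'echet space containing $\sD^{m-1}$ as a closed subspace. Then $\theta^r$ is positive if and only if every $X$ has an entire subexponential leading coefficient.
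\item Suppose $\sD$ has countable dimension. Then $\theta$ is locally finite if and only if every $X$ has a leading coefficient.
\end{enumerate}
In both cases, these conditions imply the full expansion \eqref{eq:expansion}, where in \textup{(2)} we use the finest locally convex topologies.
\end{theorem}

\begin{proof}
First, all eigenvalues of $\theta^r$ are positive. Indeed, let $X\in\sD^m$ satisfy $\theta^rX=\lambda X$ with $\lambda\notin\RR_+$. Then $(\lambda-\Theta^r)X\in\Op^{m-1}$, so $X\in\sD^m\cap\Op^{m-1}=\sD^{m-1}$. Repeating the argument gives $X=0$. The forward implications and the last sentence now follow from Lemma \ref{lem:positive}(1) and Proposition \ref{prop:expansion}.

For the converse in (1), assume inductively that $\theta^r$ is positive on $\sD^{m-1}$, and let $X\in\sD^m$. Since $X(z)\equiv\Theta^{rz}X$ modulo $\Op^{m-1}$, strictness gives $X(0)\equiv X$ and $\theta^rX(z)\equiv X(z+1)$ modulo $\sD^{m-1}$. For $|\arg\lambda|\le\pi-\varepsilon$, define $Y(\lambda)\in\sD^m$ from $X(z)$ by \eqref{eq:cosh}. The residue computation, performed in $\sD^m/\sD^{m-1}$, shows that
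\[
 Z(\lambda):=(\lambda+\theta^r)Y(\lambda)-X\in\sD^{m-1}.
\]
So $Y(\lambda)-(\lambda+\theta^r)^{-1}Z(\lambda)$ is a preimage of $X$ under $\lambda+\theta^r$, and it is $O(\ip{\lambda}^{1/2})$ by \eqref{eq:minimal}. We already know that $\lambda+\theta^r$ is injective. The open mapping and Banach--Steinhaus theorems now give positivity on $\sD^m$.

For the converse in (2), let $X\in\sD^m$. The uncountable family $(X(z))_{z\in\RR}$ is linearly dependent. Hence $f(\Theta)X\in\Op^{m-1}$ for a nonzero function $f(x)=\sum_jc_jx^{rz_j}$ with finitely many real exponents. Near $0$, and near $\infty$, a single term of $f$ dominates. So in a thin enough sector $f$ has finitely many zeros, all of them real, and there is a polynomial $p\ne0$ with $p(x^r)/f(x)\in\sO$. Lemma \ref{lem:fc} gives $p(\Theta^r)X\in\Op^{m-1}$, and strictness gives $p(\theta^r)X\in\sD^{m-1}$. By induction on $m$, some nonzero polynomial in $\theta$ annihilates $X$.
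\end{proof}

\section{Regularity of spectral triples}\label{sec:regular}

Let $(\sA,H,D)$ be a twisted spectral triple, and take $\Delta=1+D^2$ and $r=2$. As in \cite[\S6]{MY}, the triple is \emph{regular} if $\sA$ admits a compatible twisted algebra of $\PsiDO_0$s containing $[D,\sA]_\theta$.

\begin{theorem}\label{thm:regular}
The following are equivalent:
\begin{enumerate}
\item the triple is regular;
\item it is Lipschitz regular, and $\sA$ admits a compatible twisted algebra of $\DO$s with $[D,\sA]_\theta\subseteq\sD^0$;
\item it is Lipschitz regular, and $\sA$ and $[D,\sA]_\theta$ lie in $\Op^0$.
\end{enumerate}
In \textup{(2)} and \textup{(3)}, Lipschitz regularity follows from the remaining hypothesis if $\theta|_\sA$ is tempered on $-\RR_+$ for some admissible topology.
\end{theorem}

\begin{proof}
Applying Lemma \ref{lem:extend} to the algebra of $\PsiDO_0$s shows that (1) implies (2), and (2) clearly implies (3).

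Suppose $\sA$ and $[D,\sA]_\theta$ lie in $\Op^0$. Then
\begin{equation}\label{eq:nablaD}
 \nabla(a)=D[D,a]_\theta+[D,\theta(a)]_\theta D+a-\theta^2(a)\in\Op^1,
\end{equation}
so $\sA$ admits a compatible twisted algebra of $\DO$s. Since $L-|D|$ is bounded, Lipschitz regularity amounts to boundedness of every $\delta_\theta(a)$. By Theorem \ref{thm:main}, either this or the resolvent hypothesis gives \eqref{eq:criterion}. Lemma \ref{lem:extend}(2) then proves regularity, with $\sB=\Op^0$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The examples of Connes and Moscovici}

The two triples below come from \cite[\S2]{CM08}. Both can be studied by other means. Their twistings are not diagonalizable in general, but they now fall under the same theorem as the quantum examples of \cite{MY}.

\begin{example}[Conformal perturbations]
Let $(\sA,H,D)$ be an ordinary spectral triple, with $\Delta=1+D^2$ and $\delta=[L,\slot]$. Let $\OP^m$ be the Fr\'echet space of those $T$ with $\delta^n(T)\in\Op^m$ for all $n$. Assume regularity in the untwisted sense, namely $\sA,[D,\sA]\subseteq\OP^0$. Let $\sD$ be the smallest $\NN$-filtered algebra with $\sD^m$ closed in $\OP^m$ and
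\[
 \sA,\,[D,\sA]\subseteq\sD^0,\qquad D\in\sD^1,\qquad[\Delta,\sD^m]\subseteq\sD^{m+1}.
\]
It exists because the spaces $\OP^m$ have these properties.

Let $h=h^*\in\sA$ and $k=e^h$, with $k^{\pm1}\in\sA$. Put $D_h=kDk$ and $\theta^z=\Ad k^{2z}$. By induction $\dom D_h^n=\dom D^n$, so $\Delta_h=1+D_h^2$ defines the same spaces $\Op^t$ as $\Delta$. Moreover $\Delta_h=k^4\Delta+W$, where
\[
 W=1-k^4+k^3[\Delta,k]+k[D,k^2]Dk\in\sD^1 .
\]
Therefore $[\Delta_h,X]_{\theta^2}=k^4[\Delta,X]+WX-\theta^2(X)W$, and $\sD$ is a topological twisted algebra of $\DO$s for $\Delta_h$. Its order zero part contains $[D_h,a]_\theta=k[D,kak^{-1}]k$.

The seminorms $\|\delta^n(T)\|$ define the topology of $\OP^0$, and Duhamel's formula gives $\|\delta^n(e^{zh})\|=O((1+|z|)^n)$ on vertical strips. So $\theta$ is positive by Lemma \ref{lem:positive}(2), and Theorems \ref{thm:main}(3) and \ref{thm:regular} apply to $(\sA,H,D_h)$.
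\end{example}

\begin{example}[Transverse geometry in codimension one]
Let $G$ be a group of orientation-preserving diffeomorphisms of $S^1$, no nontrivial element of which fixes an interval pointwise. Let $D=-i\,d/dx$ and $U_\phi\xi=(\phi')^{1/2}\,\xi\circ\phi$. Define
\[
 \sD^m=\bigoplus_{\phi\in G}\DO^m(S^1)\,U_\phi,\qquad\theta(PU_\phi)=\phi'PU_\phi,
\]
with the direct sum of the $C^\infty$-topologies, and let $\sA=\sD^0$. The differential operator $U_\phi\Delta U_\phi^{-1}$ has the same principal symbol as $(\phi')^{-2}\Delta$, so $\nabla(\sD^m)\subseteq\sD^{m+1}$. On each summand, the resolvent of $\theta$ is multiplication by $(\lambda-\phi')^{-1}$. These functions are bounded in $C^\infty(S^1)$ for $|\arg\lambda|\ge\varepsilon$. Hence $\theta$ is positive, and the same theorems apply.
\end{example}

\subsection{Sharpness}\label{sec:sharp}

The following example and theorem prove Theorem \ref{thm:main}(4).

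\begin{example}
Let $\mu>0$ and $\omega^r=1$, $\omega\ne1$. On $H=\bigoplus_{n\ge1}\CC^2$, let $L=\bigoplus_n\diag(\mu n,n)$, and let $e$ act as the matrix unit $e_{12}$ in each block. Take $\sA=\CC1\oplus\CC e$ and $\theta(e)=\omega\mu e$. The spectrum of $\theta$ is $\{1,\omega\mu\}$. We have $\nabla=0$, so $\sA$ is itself a twisted algebra of $\DO$s. But $\delta_\theta(e)=(1-\omega)\mu\,eL$ is unbounded.
\end{example}

\begin{theorem}\label{thm:sharp}
Let $w:[2,\infty)\to[1,\infty)$ be nondecreasing, with $w(t)/t^N\to\infty$ for every $N$. There is a twisted spectral triple $(\sA,H,D)$ with the following properties.
\begin{enumerate}
\item $\theta=\Ad K$ for an operator $1\le K\le2$, and every $\Ad K^z$ preserves $\sA$.
\item $\sA$ and $[D,\sA]_\theta$ lie in $\Op^0$, and $\sA$ has an admissible Fr\'echet topology.
\item $\lambda-\theta$ is bijective on $\sA$ for all $\lambda\notin\RR_+$, and the family $w(\ip{t})^{-1}(t+\theta)^{-1}$, $t>0$, is equicontinuous.
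\item The triple is not Lipschitz regular.
\end{enumerate}
In particular, $\sA$ admits a compatible twisted algebra of $\DO$s whose twisting, as a linear map, has spectrum in $\RR_+$ on every $\sD^m$. However, it admits no compatible twisted algebra of $\PsiDO$s.
\end{theorem}

\begin{proof}
\emph{The blocks.} For $n\ge6$ put $\gamma_n=\frac12w(n/3)^{-1/4}$. This sequence decreases faster than any power of $n$. Consider the connected open set
\begin{align*}
 U_n={}&\{\tfrac12<\Re x<n+1,\ |\Im x|<\tfrac1n\}\\
 &\cup\{n<|x|<n+1,\ \dist(x,-\RR_+)>\gamma_n\}.
\end{align*}
For a finite set $J_n\subset[1,2]$, let $H_n=L^2(J_n)$ for the uniform probability measure, and let $K$ be multiplication by $x$. Define a second norm on $H_n$ by
\[
 \|u\|_n=\inf\big\{\sup\nolimits_{U_n}|f|:\ f\text{ holomorphic on }U_n,\ f|_{J_n}=u\big\}.
\]
Then $\|u\|\le\|u\|_n$, and $\|g(K)u\|_n\le\sup_{U_n}|g|\cdot\|u\|_n$ for holomorphic $g$.

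Let $\xi\in H_n$ be the constant function $1$, and put $e_n=(K+n)^{-1}\xi$. We choose $J_n$ so that
\begin{equation}\label{eq:large}
 \|e_n\|_n\ge\frac1{2\gamma_n}.
\end{equation}
Suppose no such choice existed. Apply Montel's theorem along increasing finite sets with dense union in $[1,2]$. By the identity theorem, we would get $|x+n|^{-1}\le1/(2\gamma_n)$ on $U_n$. This is false, since $-n+i\gamma_n$ lies in the closure of $U_n$.

\smallskip
\emph{The algebra.} For an operator $M$ on $H_n$, put
\[
 p_n(M)=\sup_{\|u\|\le1}\|Mu\|_n,\qquad |M|_n=\max\{p_n(M),p_n(M^*)\}.
\]
The norm $|\cdot|_n$ is submultiplicative and dominates the operator norm. Let $H=\bigoplus_{n\ge6}H_n$. Let $\sA$ be spanned by $1$ and the block-diagonal operators $(M_n)$ with $\sup_nn^j|M_n|_n<\infty$ for all $j$. These seminorms make $\sA$ a Fr\'echet $*$-algebra. Since $|K^zMK^{-z}|_n\le C_zn^{|\Re z|}|M|_n$, property (1) holds.

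\smallskip
\emph{The resolvent.} Let $\lambda\notin[0,\infty)$. On each block, $\lambda-\theta$ is invertible, because the eigenvalues of $\theta$ lie in $[\frac12,2]$. With $g(s)=s(\lambda s-K)^{-1}$, summation by parts gives
\[
 (\lambda-\theta)^{-1}M=\sum_{s\in J_n}g(s)\,M\,1_{\{s\}}(K)
 =g(2)M-\int_1^2g'(s)\,M\,1_{[1,s]}(K)\,ds .
\]
Put $d_n(\lambda)=\min\{1,\dist(\lambda[1,2],U_n)\}$. When this is positive, we obtain
\[
 p_n\big((\lambda-\theta)^{-1}M\big)\le C\ip{\lambda}\,d_n(\lambda)^{-2}p_n(M).
\]
With $\nu=1/\bar\lambda$, the adjoint of $(\lambda-\theta)^{-1}M$ is $\nu M^*-\nu^2(\nu-\theta)^{-1}M^*$. Therefore
\begin{equation}\label{eq:blockres}
 |(\lambda-\theta)^{-1}M|_n\le C\ip{\lambda}^3\big(d_n(\lambda)^{-2}+d_n(\nu)^{-2}\big)|M|_n
\end{equation}
with an absolute constant $C$. For fixed $\lambda$, both distances are bounded below for large $n$. So $\lambda-\theta$ is bijective on $\sA$.

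Now take $\lambda=-t$. Both distances are at least $\frac12$ if $n>3\ip{t}$. Otherwise they are at least $\gamma_n\ge\frac12w(\ip{t})^{-1/4}$. The factor in \eqref{eq:blockres} is thus $O(\ip{t}^3w(\ip{t})^{1/2})$, uniformly in $n$, and hence $O(w(\ip{t}))$. This proves (3).

\smallskip
\emph{The Dirac operator.} By the Hahn--Banach theorem, there are a unit vector $v\in H_n$ and $\epsilon_n>0$ with
\[
 |\ip{v,u}|\le\epsilon_n\|u\|_n\quad(u\in H_n),\qquad\ip{v,e_n}=\epsilon_n\|e_n\|_n .
\]
As $\|e_n\|\le1$, \eqref{eq:large} gives $\epsilon_n\le2\gamma_n$. Put
\[
 \eta=(K+n)^{-1}v,\qquad\beta=\ip{v,\eta}^{-1}\le n+2,\qquad B_n=K-\beta\,vv^* .
\]
Then $B_n\eta=-n\eta$. By interlacing, the other eigenvalues of $B_n$ lie in $[1,2]$. Hence $D=\bigoplus_n\epsilon_n^{-1}B_n$ is self-adjoint with compact resolvent. On the $n$th block,
\[
 [D,M]_\theta=-\beta\epsilon_n^{-1}\big(vv^*M-\theta(M)vv^*\big),
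\]
so $\|[D,M]_\theta\|\le(n+2)(|M|_n+|\theta(M)|_n)$.

Any two eigenvalues of $L$ on $H_n$ have ratio at most $n$. So the block-diagonal operators with rapidly decreasing norms embed continuously in $\Op^0$. Together with \eqref{eq:nablaD}, this proves (2).

\smallskip
\emph{Failure of Lipschitz regularity.} Let $P$ be the projection onto $\CC\eta$, so that $|D|-D=2n\epsilon_n^{-1}P$ on $H_n$. Since $\|\eta\|\le1$,
\[
 \|P\xi\|\ge|\ip{\eta,\xi}|=|\ip{v,e_n}|\ge\frac{\epsilon_n}{2\gamma_n}.
\]
Also $n\|P\xi\|\le\|B_n\xi\|\le2+\beta\epsilon_n$, which is bounded in $n$. Hence $\|(1-P)\xi\|\to1$.

As $|\xi\xi^*|_n=1$, the operator $a=(\gamma_n^{1/2}\xi\xi^*)_n$ belongs to $\sA$. On the $n$th block,
\begin{align*}
 \big\|[\,|D|-D,a]_\theta\,(1-P)\big\|
 &=2n\epsilon_n^{-1}\gamma_n^{1/2}\,\|P\xi\|\,\|(1-P)\xi\|\\
 &\ge n\gamma_n^{-1/2}\|(1-P)\xi\|,
\end{align*}
which tends to infinity. Since $[D,a]_\theta$ is bounded, this proves (4).

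The final assertions follow from \eqref{eq:nablaD}, Lemma \ref{lem:extend}(1) and Theorem \ref{thm:main}(1).
\end{proof}

\section{Zeta functions}\label{sec:zeta}

The expansion \eqref{eq:expansion} lets us adapt the argument of \cite[Proposition 8.1]{MY} to twistings that are not diagonalizable. Assume that some power $\Delta^{-p}$ is trace class. Let $\rho$ be an invertible element of $\Op$ with $\rho\sD\rho^{-1}=\sD$, and put $\zeta_X(z)=\Tr(\rho X\Delta^{-z/r})$ for $\Re z$ large.

\begin{proposition}
Let $\sD$ be a topological twisted algebra of $\DO$s with each $\sD^m$ Fr\'echet and $\theta^r$ tempered on $-\RR_+$. Suppose that every $\zeta_X$ extends meromorphically to $\CC$, with only simple poles, all in a fixed closed discrete set $S$. Then $\Phi(X)=\Res_{z=0}\zeta_X(z)$ satisfies $\Phi(XY)=\Phi(Y\rho X\rho^{-1})$.
\end{proposition}

\begin{proof}
Put $X'=\rho X\rho^{-1}$. Cyclicity of the trace and \eqref{eq:expansion} give
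\[
 \zeta_{XY}(z)=\sum_{k=0}^n\zeta_{YC_k(-z/r)X'}(z+rk)+\Tr\big(\rho YQ_n(-z/r)\Delta^{-z/r}\big).
\]
For large $n$, the last term is holomorphic on $\Re z>-1$.

By the closed graph theorem, left multiplication by $Y$ is continuous between the spaces $\sD^m$. So is the map $W\mapsto\zeta_W$ from $\sD^m$ to the holomorphic functions on $\CC\setminus S$. Hence
\[
 F_k(u,z)=z\,\zeta_{YC_k(u)X'}(z+rk)
\]
is jointly holomorphic for $z+rk\notin S$. Because the poles are simple, Cauchy's formula extends it holomorphically across $z=0$. Multiplying the first identity by $z$ and continuing to $z=0$ gives $\Phi(XY)=\sum_kF_k(0,0)$. This equals $\Phi(YX')$, since $C_0(0)=\mathrm{id}$ and $C_k(0)=0$ for $k\ge1$.
\end{proof}

\end{document}
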